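\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\nil}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbf Z}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\title{$B$-stable ideals in periodically graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the enumeration of $B$-stable ideals from a simple Lie algebra to its
$\Z/m$-gradings. For $m$ prime to the Coxeter number $h$, the ideals and the
strictly positive ideals of all inner gradings are counted by the rational
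Catalan numbers with parameters $h+m$ and $h-m$. We determine the $m$ for which
the minimal roots are always conjugate to simple roots, and refine the counts by
conjugacy type. For a symmetric space we obtain product formulas for the single
grading.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, Weyl group $W$
and Coxeter number $h$. For a positive integer $t$ prime to $h$, the rational
Catalan number is
$$\Cat(t)=\prod_e\frac{t+e}{1+e},$$
where $e$ runs over the exponents of $W$.

Cellini and Papi \cite{CP2} showed that the nilradical of a Borel subalgebra
contains $\Cat(h+1)$ $B$-stable ideals. Sommers \cite{So} showed that $\Cat(h-1)$
of them are strictly positive, and that the minimal roots of an ideal are
$W$-conjugate to a set of simple roots. He also counted the ideals of each
conjugacy type.

Our aim is to extend these results from $t=h\pm1$ to every $t$ prime to $h$. We
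regard the adjoint representation as the case $m=1$ of the degree one piece of a
$\Z/m$-grading of $\g$, and the parameter becomes $h\pm m$. The same method gives
Catalan numbers for symmetric spaces.

\section{Statement of Results}

Fix $m\ge1$, put $\zeta=e^{2\pi i/m}$, and let $\sigma$ be an automorphism of
$\g$ with $\sigma^m=1$. Its order may be smaller than $m$. For $j\in\Z$ let $\g_j$
be the $\zeta^j$-eigenspace. Let $G_0\subset G$ be the connected subgroup with Lie
algebra $\g_0$. Choose a maximal torus and a Borel subgroup $T_0\subset B_0$ of
$G_0$. Write $\bo_0$ for the Lie algebra of $B_0$, $\nil_0$ for $[\bo_0,\bo_0]$, and
$\Phi_0$, $W_0$ for the roots and Weyl group of $G_0$. For $U\subset\g_j$, let
$U^\perp\subset\g_{-j}$ be its annihilator under the Killing form.

\begin{defn}
An {\bf ideal} for $\sigma$ is a $B_0$-stable subspace $I\subset\g_1$ that lies in
the nilradical of some Borel subalgebra of $\g$. It is {\bf strictly positive} if
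$I^\perp$ generates $\g$. Its set of minimal roots $I_{min}$ is the set of weights
of $T_0$ on $I/[\nil_0,I]$.
\end{defn}

For $m=1$ these are the usual notions. Indeed, a $B_0$-stable space of nilpotent
elements has no zero weight, so it has no negative weight either. Also, $I^\perp$
then contains $\bo_0$, so it generates $\g$ exactly when $I$ contains no simple
root space.

If $\sigma$ is inner, then $T_0$ is a maximal torus of $G$, and we let $\Pi$ be a
set of simple roots for it. A prime is \emph{bad} if it divides a coefficient of
the highest root $\theta$.

\begin{main}\label{A}
Suppose that no bad prime divides $m$. Then for every inner $\sigma$ and every
ideal $I$, some $w\in W$ satisfies $w(I_{min})\subset\Pi$. If a bad prime divides
$m$, this fails for some inner $\sigma$ and some $I$.
\end{main}

\begin{main}\label{B}
Let $m$ be prime to $h$, and let $\sigma$ run over representatives of the conjugacy
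classes in $G$ with $\sigma^m=1$. The total number of ideals is $\Cat(h+m)$. The
total number of strictly positive ideals is $\Cat(h-m)$ if $m<h$, and $0$ if $m>h$.
\end{main}

The case $m=1$ gives the theorems of \cite{CP2} and \cite{So}, and every $t$ prime
to $h$ has the form $h\pm m$. Proposition \ref{types} refines both counts by
conjugacy type.

We next fix a single $\sigma$, inner or outer. Let $r$ be its order modulo inner
automorphisms, and let $H$ be the twisted Coxeter number. Thus $H=h$ if $r=1$. If
$r=2$, then $H=4l+2,\ 4l-2,\ 2l+2,\ 18$ in types $A_{2l}$, $A_{2l-1}$, $D_{l+1}$,
$E_6$ respectively. If $r=3$, then $H=12$. The exponents of $W_0$ are taken on the
Lie algebra of $T_0$, so $0$ occurs $\dim Z(G_0)$ times.

\begin{main}\label{C}
Let $m=2$. The numbers of ideals and of strictly positive ideals for $\sigma$ are
$$\prod_e\frac{H+1-e}{1+e}\qquad\text{and}\qquad\prod_e\frac{H-1-e}{1+e},$$
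where $e$ runs over the exponents of $W_0$.
\end{main}

For the involution of $E_8$ with $G_0$ of type $D_8$, these numbers are $19305$ and
$9438$. For $m\ge3$ no formula of this shape counts the ideals of every single
grading (Remark \ref{sharp}). A product formula for every grading does hold if we
use more graded pieces.

\begin{defn}
Let $d\ge1$. A {\bf $d$-ideal} is a sequence of $B_0$-stable subspaces
$I_j\subset\g_j$, $1\le j\le d$, all lying in the nilradical of one Borel
subalgebra of $\g$, such that
$$[I_i,I_j]\subset I_{i+j}\quad\text{and}\quad
[I_i^\perp,I_j^\perp]\subset I_{i+j}^\perp\qquad\text{whenever } i+j\le d.$$
It is strictly positive if $I_1^\perp,\dots,I_d^\perp$ together generate $\g$.
\end{defn}

\begin{main}\label{D}
Let $\sigma$ be arbitrary, and suppose $d+1=km$ for an integer $k$. The numbers of
$d$-ideals and of strictly positive $d$-ideals are
$$\prod_e\frac{kH+1-e}{1+e}\qquad\text{and}\qquad\prod_e\frac{kH-1-e}{1+e},$$
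where $e$ runs over the exponents of $W_0$.
\end{main}

A $1$-ideal is an ideal, so Theorem \ref{C} is the case $m=2$, $k=1$. The case
$m=1$, $k=2$ is again $\Cat(h\pm1)$, because $e\mapsto h-e$ permutes the exponents
of $W$.

Athanasiadis \cite{A1,A2} and Athanasiadis--Tzanaki \cite{AT} treated $t=dh\pm1$
by means of geometric chains of ideals. These correspond to our $d$-ideals for
$m=1$. For other $t$ there are rational Dyck paths in type $A$ (see \cite{ARW}).
There are also models in all types by lattice points and alcoves \cite{H,So97,Th}
and by noncrossing objects \cite{GLTW}. We know of no earlier model by $B$-stable
subspaces that covers all $t$ and all types.

For $m=2$, subspaces like ours appear in Fang's thesis \cite{F}. She relates them
to the dominant regions of a hyperplane arrangement and computes its characteristic
polynomial for $U(p,q)$ and $Sp(p,q)$, leaving the other types as a conjecture.
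The abelian subspaces were counted in \cite{CMP}. Panyushev treated the case where
$\g_1$ is a little adjoint module \cite{P1}, and the analogue for $\Z$-gradings
\cite{P2}. Some cases of Theorem \ref{D} also amount to region counts of Abe and
Terao \cite{AbT}; see Remark \ref{regions}.

The use of minimal and maximal alcoves comes from \cite{Shi,CP1,CP2,So}. So does
the idea of building the minimal alcove from the iterated brackets of an ideal.

\section{Lie algebra lemmas}

Two lemmas on graded Lie algebras take the place of the root computations in
\cite{So}.

\begin{lem}\label{generate}
Let $N$ be a $\Z$-graded Lie algebra generated by homogeneous elements of degree at
most $d$. Then $N_{>0}$ is generated by $N_1,\dots,N_d$. If $d=1$, then
$[N,N]\cap N_1=[N_0,N_1]$.
\end{lem}

\begin{proof}
Let $\fa$ be the subalgebra generated by $N_1,\dots,N_d$, and put
$N'=N_{\le0}\oplus\fa$. If $x\in N_i$ with $1\le i\le d$, then $[x,\fa]\subset\fa$
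and $[x,N_{\le0}]\subset N_{\le d}\subset N'$. Hence $\fa$ normalizes $N'$, and $N'$
is a subalgebra. It contains the generators, so $N'=N$.

Now let $d=1$. The degree one part of $[N,N]$ is $\sum_{j\ge0}[N_{j+1},N_{-j}]$.
For $j\ge1$ we have $N_{j+1}=[N_1,N_j]$, so the Jacobi identity gives
$$[N_{j+1},N_{-j}]\subset[N_1,N_0]+[N_j,N_{1-j}].$$
The claim follows by induction on $j$.
\end{proof}

Reversing the grading gives a second form of the lemma, for algebras generated in
degrees at least $-d$.

Let $L=\bigoplus_{j\in\Z}\g_jz^j$ be the loop algebra of the grading. We identify
its piece $L_j$ with $\g_j$. The Killing form gives an invariant form $(\ ,\ )$ on
$L$ that pairs $L_j$ perfectly with $L_{-j}$. For a graded subspace
$\fa\subset L_{>0}$ put
$$N(\fa)=\bigoplus_{j\ge1}\fa_j^\perp\ \oplus\ \nil_0\ \oplus\ \fa,
\qquad\text{where }\fa_j^\perp\subset L_{-j}.$$

\begin{lem}\label{subalgebra}
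Let $I$ be a $d$-ideal, and let $\fa\subset L$ be the subalgebra generated by the
spaces $I_j\subset L_j$. Then $\fa_j=I_j$ for $j\le d$, and $N(\fa)$ is a
subalgebra of $L$.
\end{lem}

\begin{proof}
The first claim follows from $[I_i,I_j]\subset I_{i+j}$. Write $N=N(\fa)$. Since
$\fa$ is $\bo_0$-stable, so is $N$.

Let $x\in I_i$. Clearly $[x,\nil_0\oplus\fa]\subset\fa$. We check that
$[x,\fa_j^\perp]\subset N$, using the invariance of the form.
\begin{itemize}
\item If $j>i$, then $[x,\fa_{j-i}]\subset\fa_j$, so
$[x,\fa_j^\perp]\subset\fa_{j-i}^\perp$.
\item If $j=i$, then $[x,\bo_0]\subset\fa_i$, so
$[x,\fa_i^\perp]\subset\bo_0^\perp=\nil_0$.
\item If $j<i$, then $[I_j^\perp,I_{i-j}^\perp]\subset I_i^\perp$, so
$[x,\fa_j^\perp]\subset I_{i-j}$.
\end{itemize}
Thus the generators of $\fa$ normalize $N$, and $[\fa,N]\subset N$. In particular
$[\fa_j^\perp,\fa_{i+j}]\subset\fa_i$ for all $i,j\ge1$. By invariance once more,
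$[\fa_i^\perp,\fa_j^\perp]\subset\fa_{i+j}^\perp$.
\end{proof}

\section{Affine Weyl group}

Let $V$ be the real span of the cocharacters of $T_0$. Put $n=\dim V$ and
$\ell=m/r$. A \emph{root} of $L$ is a pair $a=(\al,j)\neq(0,0)$, where $\al$ is a
weight of $T_0$ on $\g_j$. We call $\al$ its weight and $j$ its degree, and write
$L_a$ for its root space. The root is \emph{real} if $\al\ne0$. We view $a$ as the
affine function
$$a(v)=j-\al(v)$$
on $V$, so its degree is $a(0)$. The zero sets of the real roots cut $V$ into
alcoves. An alcove is \emph{dominant} if the roots of $B_0$, as linear functions,
are positive on it.

By Kac's theory, $L$ is the derived algebra of an affine Kac--Moody algebra modulo
its center, of a type depending only on $\g$ and $r$. We use the following standard
facts \cite[Chapters 6--8, especially Theorems 8.5 and 8.6]{K}.

\begin{enumerate}
\item The real root spaces are lines. The real roots with a given weight have
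degrees forming an arithmetic progression with difference $\ell$ or $m$. The
vectors of weight zero are semisimple in $\g$.

\item The reflections in the real roots generate the affine Weyl group $W_a$, which
permutes the roots and acts simply transitively on the alcoves. The stabilizer of
$0$ is $W_0$. The translations in $W_a$ form a lattice $M\subset V$.

\item Each alcove $C$ has $n+1$ \emph{simple roots}: the roots that are positive on
$C$ and vanish on one of its walls. Let $N_C$ be the sum of the $L_a$ with $a<0$ on
$C$. This is a subalgebra, generated by the lines $L_{-b}$ with $b$ simple for $C$,
and these lines give a basis of $N_C/[N_C,N_C]$. Crossing the wall $b=0$ changes
the signs of $\pm b$ and of no other root.

\item There is a unique dominant alcove $A$ whose closure contains $0$. Its simple
roots $a_0,\dots,a_n$ have degrees $s_i\ge0$. If $c_i$ are the labels of the affine
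diagram, then
$$\sum c_ia_i=\ell\qquad\text{and}\qquad\sum c_i=H/r.$$
The $a_i$ with $s_i=0$ form a base of $\Phi_0$. Every $s\in\Z_{\ge0}^{n+1}$ with
$\sum c_is_i=\ell$ arises in this way from an automorphism $\sigma_s$.
\end{enumerate}

If $C$ is dominant, then $N_C=N(\fa)$ for $\fa=(N_C)_{>0}$. In particular
$N_A=N(0)$.

\begin{lem}\label{alcove}
Let $\fa\subset L_{>0}$ be a finite sum of real root spaces such that $N(\fa)$ is a
subalgebra. Then $N(\fa)=N_C$ for a unique alcove $C$, and $C$ is dominant.
\end{lem}

\begin{proof}
Put $N=N(\fa)$. It is a sum of root spaces, and it contains exactly one of
$L_a,L_{-a}$ for each root $a$. It contains all but finitely many root spaces of
$N_A$. Choose $C$ so that as few root spaces of $N_C$ as possible lie outside $N$.

If $N_C\not\subset N$, then by (3) we have $L_{-b}\not\subset N$ for some simple
root $b$ of $C$. Crossing the wall $b=0$ replaces $L_{-b}$ by $L_b\subset N$,
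contrary to the choice of $C$. So $N_C\subset N$. Equality holds because each
algebra contains exactly one of $L_a,L_{-a}$ for every $a$. The alcove is
determined by the signs of the roots on it, and it is dominant because
$N_0=\nil_0$.
\end{proof}

\section{Enumerating and counting ideals}

For a dominant alcove $C$, put $I(C)_j=(N_C)_j$ for $1\le j\le d$. This is the sum
of the weight spaces of $\g_j$ whose weight exceeds $j$ on $C$. Its annihilator is
$(N_C)_{-j}$. Since $N_C$ is a $B_0$-stable subalgebra, the $I(C)_j$ are
$B_0$-stable and satisfy both bracket conditions. Their weights are all positive
at a point of $C$, so they lie in the nilradical of one Borel subalgebra. Hence
$I(C)$ is a $d$-ideal.

Call $C$ \emph{minimal} if all its simple roots have degree at least $-d$, and
\emph{maximal} if they all have degree at most $d$.

\begin{prop}\label{bijection}
The map $C\mapsto I(C)$ restricts to bijections
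\begin{enumerate}
\item[(a)] from the dominant minimal alcoves to the $d$-ideals;
\item[(b)] from the dominant maximal alcoves to the strictly positive $d$-ideals.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $C$ is minimal, then $N_C$ is generated in degrees at most $d$. By Lemma
\ref{generate}, $(N_C)_{>0}$ is generated by $I(C)$. So $I(C)$ determines $N_C$, and
hence $C$.

Conversely, let $I$ be a $d$-ideal and let $\fa$ be as in Lemma \ref{subalgebra}.
The $I_j$ lie in the nilradical $\mathfrak u$ of a Borel subalgebra, so
$\fa\subset\mathfrak u[z]$. Therefore $\fa$ is finite-dimensional and, by (1), has
no zero weight. It is graded and $T_0$-stable, so it is a finite sum of real root
spaces. Lemmas \ref{subalgebra} and \ref{alcove} give a dominant alcove $C$ with
$N_C=N(\fa)$, and then $I(C)=I$. For $j>d$ we have $\fa_j\subset[N_C,N_C]$. By (3),
$C$ has no simple root of degree $-j$, so $C$ is minimal.

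(b) If $C$ is maximal, the second form of Lemma \ref{generate} shows that
$(N_C)_{<0}$ is generated by the spaces $I(C)_j^\perp$. So $I(C)$ again determines
$C$. Moreover $N_C$ contains $L_{-j}$ for all large $j$. Setting $z=1$, we see that
the $I(C)_j^\perp$ generate $\g$.

Conversely, let $I$ be strictly positive. By (a) there are dominant alcoves $C$ with
$I(C)=I$. They all lie in the polyhedron
$$\{v\in V\mid\al(v)<j\text{ for every weight $\al$ of $\g_j/I_j$},\ 1\le j\le d\}.$$
If this were unbounded, some $y\ne0$ would satisfy $\al(y)\le0$ for all these
weights. Every $I_j^\perp$ would then lie in the proper parabolic subalgebra
spanned by the weight spaces that are nonnegative on $y$. This is impossible, so
there are finitely many such alcoves.

Among them choose $C$ separated from $A$ by the most hyperplanes. Suppose that a
simple root $b$ of $C$ has degree greater than $d$. Then $b$ is positive on $A$.
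Crossing the wall $b=0$ gives a dominant alcove with the same $d$-ideal, separated
from $A$ by one more hyperplane. This contradiction shows that $C$ is maximal.
\end{proof}

Each coset $W_0w$ contains exactly one $w$ for which $wA$ is dominant. So
$wA\mapsto v=w^{-1}(0)$ is a bijection from the dominant alcoves to the orbit
$W_a\cdot0$. The simple roots of $wA$ are the $wa_i$, and the degree of $wa_i$ is
the integer $a_i(v)$. This proves the following.

\begin{cor}\label{points}
The $d$-ideals correspond to the points $v\in W_a\cdot0$ with $a_i(v)\ge-d$ for all
$i$. The strictly positive $d$-ideals correspond to those with $a_i(v)\le d$ for
all $i$.
\end{cor}

Now fix $\g$, $r$ and $m$, and let $\sigma$ vary. For an integer $t$, put
$$U_t=\{u\in\Z_{\ge0}^{n+1}\mid r\textstyle\sum c_iu_i=t\}.$$

\begin{prop}\label{shift}
The formula $u_i=d+a_i(v)$ gives a bijection
$$\{(s,I)\mid s\in U_m,\ I\text{ a $d$-ideal for }\sigma_s\}
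\longrightarrow U_{dH+m}.$$
The formula $u_i=d-a_i(v)$ gives a bijection from the pairs with $I$ strictly
positive to $U_{dH-m}$.
\end{prop}

\begin{proof}
The coordinates $x_i=a_i(v)$ identify $V$ with the hyperplane $\sum c_ix_i=\ell$,
and send $0$ to $s$. In these coordinates $W_a$ acts by integer matrices determined
by the Cartan matrix, and so independent of $s$. The closed alcove $\{x_i\ge0\}$
meets each orbit once. Hence the orbits of the vectors $s\in U_m$ partition the
integer points of the hyperplane. Now apply Corollary \ref{points}, and use
$r\sum c_i=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $r=1$. Let $P^\vee\supset Q^\vee$ be the coweight and coroot lattices of $\g$,
and put $f=[P^\vee:Q^\vee]$. The set $U_t$ parametrizes the coweights in the $t$-th
dilate of the closed fundamental alcove. Thus it parametrizes the $W$-orbits on
$P^\vee/tQ^\vee$.

Every prime dividing $f$ divides $h$. So for $t>0$ prime to $h$ we have
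isomorphisms of $W$-sets
$$P^\vee/tQ^\vee\cong P^\vee/Q^\vee\times P^\vee/tP^\vee,
\qquad P^\vee/tP^\vee\cong Q^\vee/tQ^\vee,$$
where $W$ acts trivially on $P^\vee/Q^\vee$. This gives a map
\begin{equation}\label{fold}
U_t\longrightarrow W\backslash(Q^\vee/tQ^\vee)
\end{equation}
that is $f$-to-one and preserves the conjugacy class of the stabilizer. Its target
has $\Cat(t)$ elements \cite[\S7.4]{H}.

For $t=m$, the target is the set of conjugacy classes of $\sigma\in G$ with
$\sigma^m=1$. So each class occurs $f$ times among the $\sigma_s$. Proposition
\ref{shift} with $d=1$ now shows that the two totals are $|U_{h+m}|/f$ and
$|U_{h-m}|/f$. These are the asserted numbers.
\end{proof}

The same proof gives $\Cat(dh+m)$ for $d$-ideals, and $\Cat(dh-m)$ for the strictly
positive ones when $m<dh$.

As an example take $G_2$, with $(c_0,c_1,c_2)=(1,2,3)$, and $m=5$. The gradings
$(5,0,0)$, $(3,1,0)$, $(1,2,0)$, $(2,0,1)$, $(0,1,1)$ have $1,5,2,3,5$ ideals. The
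total is $16=\Cat(11)$.

\begin{proof}[Proof of Theorems \ref{C} and \ref{D}]
Let $\eps=1$ when counting all $d$-ideals, and $\eps=-1$ when counting the strictly
positive ones. Put
$$t=kH+\eps,\qquad b_i=km+\eps a_i,\qquad
S=\{v\in V\mid b_i(v)>0\text{ for all }i\}.$$
The $a_i$ take integer values on $W_a\cdot0$, and $d=km-1$. By Corollary
\ref{points}, the number we want is $|S\cap W_a\cdot0|$.

\smallskip
\emph{Step 1: $S$ is an alcove for a subgroup of $W_a$.}
The grading has period $m$, so each $b_i$ is a real root. Since
$\sum c_ib_i=t\ell$, there is an affine map $\varphi$ with $b_i\circ\varphi=ta_i$ for
all $i$. Its linear part is the scalar $\eps t$, and $\varphi(A)=S$.

The group $W'=\varphi W_a\varphi^{-1}$ is generated by the reflections in the $b_i$,
so $W'\subset W_a$. It has the same linear parts as $W_a$, and its translation
lattice is $tM$. Its reflecting hyperplanes are the zero sets of the real roots
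$$a^\sharp=km\hgt(a)+\eps a,$$
where $a$ is a real root and $\hgt$ is the height with respect to $a_0,\dots,a_n$.
Call a point \emph{regular} if it lies on none of these hyperplanes. Then
$|S\cap W_a\cdot0|$ is the number of $W'$-orbits of regular points in $W_a\cdot0$.

Since $W_a=W'M$, each such orbit meets $M=M\cdot0$. Two points of $M$ are
$W'$-conjugate if and only if they are conjugate under
$W''=W'\cap(M\rtimes W_0)$. This group contains $tM$ with quotient $W_0$, and it
acts freely on regular points. Therefore
\begin{equation}\label{regular}
|S\cap W_a\cdot0|=\frac{1}{|W_0|}\,
\#\{\mu\in M/tM\mid\mu\text{ is regular}\}.
\end{equation}

\emph{Step 2: the regular points of $M$.}
Let $\mu\in M$ and $a=(\al,j)$. If $a^\sharp(\mu)=0$, then translating $a^\sharp$ by
$\mu$ gives a root of degree zero, so $\al\in\Phi_0$.

For $\al\in\Phi_0$, the roots of weight $\al$ are the $(\al,j)$ with
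$j\in p_\al\Z$, where $p_\al\in\{\ell,m\}$. Put $\eta(\al)=\hgt(\al,0)$, which
extends additively to $\Z\Phi_0$. By (4), $\hgt(\al,j)=\eta(\al)+jH/m$. Hence
$$(\al,j)^\sharp(\mu)=km\,\eta(\al)+jt-\eps\al(\mu).$$
Both $km$ and $\al(\mu)$ lie in $p_\al\Z$, the latter because translation by $\mu$
permutes the roots. Also $p_\al/\ell\in\{1,r\}$ is prime to $t$. Define
$\psi_\mu\in\Hom(\Z\Phi_0,\Z/t)$ by $\psi_\mu(\al)=\al(\mu)/\ell$. We conclude that
$\mu$ is regular if and only if $\eps\psi_\mu-kr\eta$ is nonzero on every root in
$\Phi_0$.

\smallskip
\emph{Step 3: counting.}
Let $\bar\Phi$ be the finite root system formed by the nonzero weights of $T_0$ on
$\g$; it may be nonreduced. Consider the primes that divide $r$, some $c_i$, or the
index of connection of $\bar\Phi$, together with the bad primes of $\Phi_0$.
All of them divide $H$. For inner $\sigma$, they are bad for $\g$ or divide $f$, so
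they divide $h$. For outer $\sigma$, only $2$ occurs in the classical cases with
$r=2$, and only $2$ and $3$ occur in the cases $H=18$ and $H=12$. So none of these
primes divides $t$.

We claim that $\mu\mapsto\psi_\mu$ is onto. Composing the reflections in $(\al,j)$
and $(\al,j+m)$ shows that $m\al^\vee\in M$ for all $\al\in\bar\Phi$. Thus $M/\ell$
contains $r$ times the coroot lattice of $\bar\Phi$, and this has index prime to
$t$ in $\Hom(\Z\bar\Phi,\Z)$. Next, $\Z\bar\Phi\cong\Z^{n+1}/\Z(c_0,\dots,c_n)$. So
the torsion subgroup of $\Z\bar\Phi/\Z\Phi_0$ has order $\gcd\{c_i\mid s_i>0\}$,
which is also prime to $t$. The claim follows.

Let $n_0$ be the rank of $\Phi_0$. By the claim, $\eps\psi_\mu-kr\eta$ takes each
value in $\Hom(\Z\Phi_0,\Z/t)$ exactly $t^{n-n_0}$ times as $\mu$ runs over $M/tM$.
For $t$ prime to the bad primes of $\Phi_0$, the number of such homomorphisms that
vanish on no root is $\prod(t-e)$, taken over the $n_0$ nonzero exponents
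\cite{H,KTT}. So there are $\prod_e(t-e)$ regular classes, where $e$ now runs over
all $n$ exponents. Since $|W_0|=\prod_e(1+e)$, equation \eqref{regular} gives the
result.
\end{proof}

\begin{rmk}\label{sharp}
The hypothesis $m=2$ in Theorem \ref{C} cannot be replaced by any larger value.
Take $\g=\mathfrak{sl}_m$ with $m\ge3$, and all $s_i=1$. Then $G_0=T_0$, and $\g_1$
is a sum of $m$ root spaces. The ideals are its $2^m-1$ proper $T_0$-stable
subspaces. All $m-1$ exponents of $W_0$ are zero, so a formula of the shape in
Theorem \ref{C}, with any integer for $H$, would give an $(m-1)$-st power. But
$2^{m-1}<2^m-1<3^{m-1}$.

For the ideals of a single grading with $m\ge3$, we have the description in
Corollary \ref{points} but no closed formula.
\end{rmk}

\begin{rmk}\label{regions}
By Proposition \ref{bijection}, the $d$-ideals correspond to the dominant regions
cut out by the real roots of degree $0,\dots,d$. The strictly positive ones
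correspond to the bounded regions. For $m=1$ this is the extended Catalan
arrangement. For inner $\sigma$ with all $s_i=1$ and $d=h-1$, it is the Shi
arrangement, and Theorem \ref{D} gives Shi's number $(h+1)^n$ \cite{Shi}. More
generally, suppose that $\sigma$ is inner, that $d+1=km$, and that $s_i>0$ for some
$i$ with $c_i=1$. Then it is one of the ideal-Shi arrangements, whose regions are
counted in \cite{AbT}.
\end{rmk}

\section{Combinatorics of the minimal roots of an ideal}

From now on $\sigma$ is inner and $d=1$. Let $-\al_i$ be the weight of $a_i$. We may
number the nodes and choose $\Pi$ so that $\Pi=\{\al_1,\dots,\al_n\}$ and
$\al_0=-\theta$. For $u\in U_t$, put
$$J(u)=\{\al_i\mid u_i=0\}\subset\Pi\cup\{-\theta\}.$$
If $I$ is strictly positive, let $I_{max}$ be the set of negatives of the weights of
$I^\perp/[\nil_0,I^\perp]$. For $m=1$ these are the maximal roots outside $I$, as in
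\cite{So}.

\begin{prop}\label{walls}
If $(s,I)$ corresponds to $u\in U_{h+m}$ in Proposition \ref{shift}, then $I_{min}$
is $W$-conjugate to $J(u)$. If $m<h$, $I$ is strictly positive, and $(s,I)$
corresponds to $u\in U_{h-m}$, then $I_{max}$ is $W$-conjugate to $J(u)$.
\end{prop}

\begin{proof}
Let $C=wA$ be the minimal alcove of $I$. Put $v=w^{-1}(0)$, and let $\bar w\in W$ be
the linear part of $w$. By Lemma \ref{generate}, $I/[\nil_0,I]$ is the degree one
part of $N_C/[N_C,N_C]$. By (3), its weights are those of the roots $-wa_i$ of
degree one. These are the $\bar w\al_i$ with $a_i(v)=-1$, that is, with $u_i=0$. So
$I_{min}=\bar wJ(u)$.

For the second statement, use the maximal alcove and the second form of Lemma
\ref{generate}. The same argument in degree $-1$ gives $I_{max}=-\bar wJ(u)$. Since
$u\ne0$, the set $J(u)$ is a base of a root subsystem. The longest element of that
subsystem takes $-J(u)$ to $J(u)$.
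\end{proof}

Thus for every $m$, the minimal roots of an ideal are conjugate to a proper subset
of $\Pi\cup\{-\theta\}$. Such a subset $J$ is conjugate to a subset of $\Pi$ if and
only if $\gcd\{c_i\mid\al_i\notin J\}=1$; see \cite{So98} and \cite[\S6]{So}.

\begin{proof}[Proof of Theorem \ref{A}]
Let $u\in U_{h+m}$ correspond to $I$. Suppose that a prime $p$ divides every $c_i$
with $u_i\ne0$. Then $p$ is bad, so it divides $h$. It also divides
$\sum c_iu_i=h+m$, and therefore divides $m$. If no bad prime divides $m$, there is
no such $p$. Hence $J(u)$, and with it $I_{min}$, is conjugate to a subset of $\Pi$.

Conversely, let a bad prime $p$ divide $m$. In every type some label $c_i$ equals
$p$. Define $u\in U_{h+m}$ by $u_i=(h+m)/p$ and $u_j=0$ for $j\ne i$. By Proposition
\ref{shift}, $u$ comes from an ideal $I$ for some $\sigma_s$. The greatest common
divisor attached to $J(u)$ is $p$, so $I_{min}$ is not conjugate to a subset of
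$\Pi$.
\end{proof}

If $m<h$ and no bad prime divides $m$, the first half of this argument applies to
$I_{max}$ as well. In both cases the sum of the corresponding root vectors is a
regular nilpotent element of a Levi subalgebra of $\g$.

Finally, let $J\subset\Pi$, with parabolic subgroup $W_J$. Let $p^J(t)$ be the
characteristic polynomial of the arrangement that the root hyperplanes induce on
the fixed space of $W_J$. Its roots are the Orlik--Solomon exponents. Put
$$\chi_J(t)=\frac{p^J(t)}{[N_W(W_J):W_J]}.$$
For $t$ prime to $h$, this is the number of $W$-orbits on $Q^\vee/tQ^\vee$ with
stabilizer conjugate to $W_J$ \cite{So97}.

\begin{prop}\label{types}
Let $m$ be prime to $h$, and let $\sigma$ vary as in Theorem \ref{B}.
\begin{enumerate}
\item[(a)] There are $\chi_J(h+m)$ pairs $(\sigma,I)$ with $I_{min}$ conjugate to
$J$.
\item[(b)] If $m<h$, there are $\chi_J(h-m)$ pairs with $I$ strictly positive and
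$I_{max}$ conjugate to $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t=h+m$ in (a) and $t=h-m$ in (b). The stabilizer in $W$ of the point of
$P^\vee/tQ^\vee$ given by $u\in U_t$ is generated by the reflections in $J(u)$. It
is conjugate to $W_J$ exactly when $J(u)$ is conjugate to $J$. By \eqref{fold},
there are $f\chi_J(t)$ such vectors $u$. Now apply Propositions \ref{shift} and
\ref{walls}, and divide by $f$, since each class of $\sigma$ occurs $f$ times among
the $\sigma_s$.
\end{proof}

\end{document}
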